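\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{fact}[lem]{Fact}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sfk}{\mathsf k}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title[Semidualizing modules of ladder determinantal rings]{A short proof that certain ladder determinantal rings have only trivial semidualizing modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


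\keywords{Hibi ring, ladder determinantal ring, semidualizing module, vanishing of Tor}
\subjclass[2020]{13C20, 13C40, 13D07}

\begin{abstract}
Sather-Wagstaff, Se, and Spiroff proved that a ladder determinantal ring $\sfk[Y]/I_t(Y)$ has only trivial semidualizing modules if $Y$ is one-sided, or if $t=2$ and $Y$ is 2-connected without coincidental corners. We give a short proof, which does not compute the divisor class group or the canonical class. It shows more: over these rings, any two non-free reflexive modules of rank 1 have a non-zero higher Tor.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\sfk$ is a field, rings are commutative and noetherian, and modules are finitely generated. An $R$-module $C$ is called \textbf{semidualizing} when $\Hom_R(C,C)\cong R$ and $\Ext^i_R(C,C)$ vanishes for every $i\geq1$. We write $\s_0(R)$ for the set of isomorphism classes of such modules. The \textbf{trivial} examples are $R$ itself and a dualizing module $\omega_R$.

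These modules go back to Foxby~\cite{Fox}. Nasseh and Sather-Wagstaff~\cite{NS} proved that a local ring has finitely many of them, and Sather-Wagstaff~\cite{SW} classified them over determinantal rings. Sather-Wagstaff, Se, and Spiroff~\cite{SSS1} then considered the rings $R_t(Y)$ defined by the $t$-minors of a ladder $Y$, such as the two ladders below. Section~\ref{sec:background} recalls the terminology.
\[
U:\quad
\begin{matrix}
&X_{12}&X_{13}\\
X_{21}&X_{22}&X_{23}\\
X_{31}&X_{32}&X_{33}\\
X_{41}&X_{42}\\
X_{51}&X_{52}
\end{matrix}
\qquad\qquad\qquad
V:\quad
\begin{matrix}
&X_{12}&X_{13}\\
&X_{22}&X_{23}\\
X_{31}&X_{32}&X_{33}\\
X_{41}&X_{42}\\
X_{51}&X_{52}
\end{matrix}
\]
The ladder $V$ has a coincidental corner at $(3,2)$, while $U$ has none. Our purpose is to reprove the two main theorems of~\cite{SSS1}.

\medskip
\noindent\textbf{One-Sided Ladder Theorem} (Theorem~\ref{thm:one}).
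\textit{If $Y$ is a one-sided ladder and $t\geq1$, then every semidualizing $R_t(Y)$-module is trivial. In particular, $|\s_0(R_t(Y))|\leq2$.}

\medskip
\noindent\textbf{Two-Sided Ladder Theorem} (Theorem~\ref{thm:two}).
\textit{If $Y$ is a 2-connected ladder without coincidental corners, then every semidualizing $R_2(Y)$-module is trivial. In particular, $|\s_0(R_2(Y))|\leq2$.}
\medskip

The proof in~\cite{SSS1} is an induction on the number of corners, starting from the determinantal case. It uses Conca's formulas~\cite{Co} for the class group and the canonical class to list candidates, which are then excluded case by case for one-sided, thick, thin, and mixed ladders. The sequels~\cite{SSS2,SSS3} build on these theorems to treat arbitrary ladders. We know of no other proof.

We show instead that no two non-free reflexive modules of rank 1 are Tor-independent. This suffices, because a semidualizing module $C$ is Tor-independent of $\Hom_R(C,\omega_R)$. For $t=2$ the argument has three steps. Each non-free reflexive module of rank 1 has a minimal generator that stays in the module when multiplied by some quotient of two adjacent variables. Taking a syzygy trades this quotient for the perpendicular one in any $2\times2$ block where it occurs. So, if the blocks are connected, a syzygy of the first module shares a quotient with the second module, and this puts torsion in their tensor product. Section~\ref{sec:hibi} carries this out for Hibi rings, where the notation is lightest, and Sections~\ref{sec:one} and~\ref{sec:two} deduce the two theorems.

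Two of the ideas come from~\cite{SSS1}: its thick case exhibits elements in the kernel of a multiplication map, and its thin case follows $2\times2$ blocks through a minimal free resolution. Lemma~\ref{lem:ratio} turns these computations into a statement about arbitrary torsion-free modules, and Lemma~\ref{lem:start} makes it applicable to all divisor classes at once. Torsion in tensor products of monomial ideals is also studied by Leamer~\cite{Le}. The reduction from $t$ to $t-1$ for one-sided ladders is Conca's~\cite[Section~4]{Co}, and is used in~\cite{SSS1} as well. No result of~\cite{SSS1,SSS2,SSS3} is used in our proofs.

\section{Background}\label{sec:background}

\subsection*{Divisor Class Groups}

We view the class group $\Cl(R)$ of a normal domain $R$ as the group of isomorphism classes of rank-1 reflexive modules. The maps below are given by extension of scalars.

\begin{fact}[{\cite[Sections 7 and 8]{Fos}}]\label{fact:cl}
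The map $\Cl(R)\to\Cl(R[X])$ is bijective. For a multiplicative set $S$ of non-zero elements, the map $\Cl(R)\to\Cl(S^{-1}R)$ is onto, and its kernel is generated by the classes of the height-1 primes that meet $S$. In particular, $\Cl(R)\to\Cl(R_x)$ is bijective if $x$ is a prime element.
\end{fact}

\begin{defn}
A normal domain $R$ has \textbf{property (T)} if, whenever $M$ and $N$ are rank-1 reflexive modules with $\Tor_i^R(M,N)=0$ for all $i\geq1$, one of $M$ and $N$ is free.
\end{defn}

Unique factorization domains have property (T) vacuously.

\subsection*{Semidualizing Modules}

\begin{fact}\label{fact:sdm}
Let $C$ be a semidualizing module over a Cohen-Macaulay normal domain $R$ with dualizing module $\omega_R$, and set $C^\dagger=\Hom_R(C,\omega_R)$. Then $C^\dagger$ is semidualizing, $C^\dagger\otimes_RC\cong\omega_R$, and $\Tor_i^R(C^\dagger,C)=0$ for all $i\geq1$; see~\cite[2.11, 4.4, 4.10]{Ch}. Both $C$ and $C^\dagger$ are reflexive of rank 1 by~\cite[Proposition~3.4]{SW}.
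\end{fact}

\begin{lem}\label{lem:sdm}
If the ring $R$ in Fact~\ref{fact:sdm} has property {\rm(T)}, then $\s_0(R)=\{[R],[\omega_R]\}$.
\end{lem}

\begin{proof}
Either $C\cong R$ or $C^\dagger\cong R$. In the second case $C\cong C^\dagger\otimes_RC\cong\omega_R$.
\end{proof}

\subsection*{Hibi Rings}

The \textbf{Hibi ring} of a finite distributive lattice $L$ is
\[
\sfk[X_y\mid y\in L]/(X_yX_z-X_{y\wedge z}X_{y\vee z}\mid y,z\in L).
\]
By Birkhoff's theorem, we may identify $L$ with the lattice of down-sets $I$ of a finite poset $P$. We write $x_I$ for the residue of $X_I$. The lattice $L$ is \textbf{vertically indecomposable} if only its least and greatest elements are comparable with every element.

\begin{fact}[\cite{Hi}]\label{fact:hibi}
The Hibi ring of $L$ is a normal domain. The assignment $x_I\mapsto T_0\prod_{p\in I}T_p$ identifies it with the $\sfk$-span of the monomials $T^a=T_0^{a_0}\prod_{p\in P}T_p^{a_p}$ such that
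\begin{equation}\label{eq:hibi}
a_0\geq a_p\geq0\quad\text{for all }p\in P,\qquad\text{and}\qquad a_p\geq a_q\quad\text{whenever }p<q.
\end{equation}
\end{fact}

\subsection*{Ladder Determinantal Rings}

Our conventions are those of~\cite{Co,SSS1}. We identify each entry $X_{ij}$ of an $m\times n$ matrix of indeterminates with its position $(i,j)$. A set $Y$ of entries is a \textbf{ladder} if
\[
(i,j),(p,q)\in Y,\quad i\leq p,\quad j\leq q\qquad\Longrightarrow\qquad(i,q),(p,j)\in Y.
\]
As usual, the matrix is chosen so that $Y$ meets every row and column and contains $(1,n)$ and $(m,1)$. Then $Y$ contains the whole rectangle spanned by such a pair $(i,j),(p,q)$. Indeed, if $i\leq r\leq p$, then two applications of the ladder condition, starting from any element of $Y$ in row $r$, give $(r,j),(r,q)\in Y$; now argue likewise with columns.

The $t$-minors with all entries in $Y$ generate an ideal $I_t(Y)$, and $R_t(Y)=\sfk[Y]/I_t(Y)$. The residue of $X_{ij}$ is $x_{ij}$. This ring is Cohen-Macaulay~\cite[Corollary~4.10]{HT} and a normal domain~\cite[Proposition~3.3]{Co}. It has a dualizing module, being a Cohen-Macaulay quotient of a polynomial ring, so Lemma~\ref{lem:sdm} applies to it.

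A position $(a,b)\in Y$ is a \textbf{lower inside corner} if $Y$ contains $(a-1,b)$ and $(a,b-1)$ but not $(a-1,b-1)$. It is an \textbf{upper inside corner} if $Y$ contains $(a+1,b)$ and $(a,b+1)$ but not $(a+1,b+1)$. It is a \textbf{coincidental corner} if it is both. The ladder is \textbf{2-connected} if it has no partition into two non-empty subladders such that each 2-minor lies in one of them. It is \textbf{one-sided} if it lacks one of the two kinds of inside corners and is \textbf{path-connected}, meaning that any two entries are joined by horizontal and vertical unit steps within $Y$.

\begin{fact}\label{fact:lattice}
Order positions by $(i,j)\preceq(p,q)$ if $i\leq p$ and $j\geq q$. Two positions are incomparable precisely when they form the main diagonal of a 2-minor, and then their meet and join form its antidiagonal. Hence a ladder $Y$ is a sublattice of a product of two chains, so it is distributive, and $R_2(Y)$ is its Hibi ring. The least and greatest elements of $Y$ are $(1,n)$ and $(m,1)$.
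\end{fact}

\section{Vanishing of Tor over Hibi Rings}\label{sec:hibi}

This section contains the main argument. We begin over a local domain $(A,\m)$ with fraction field $K$. A torsion-free $A$-module $M$ is regarded as a submodule of $K\otimes_AM$, and $\Omega M$ denotes the kernel of a minimal free cover of $M$.

\begin{defn}
An element $f\in K$ is a \textbf{ratio} of $M$ if $fu\in M$ for some $u\in M\ssm\m M$. It is a \textbf{strong ratio} if $u$ can be chosen so that $u$ and $fu$ are linearly independent in $M/\m M$. Two elements $f,g\in K$ \textbf{span a square} if, for some $x$, the elements $x,fx,gx,fgx$ lie in $\m$ and are linearly independent in $\m/\m^2$.
\end{defn}

\begin{lem}\label{lem:ratio}
Let $M$ and $N$ be torsion-free $A$-modules.
\begin{enumerate}
\item If $f$ is a ratio of $M$ and $f,g$ span a square, then $g$ is a strong ratio of $\Omega M$.
\item If $g$ is a strong ratio of $M$ and a ratio of $N$, then $M\otimes_AN$ has non-zero torsion.
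\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $u$ and $x$ as in the definitions. Let $F\to M$ be a minimal free cover, and lift $u,fu$ to $e,e'\in F$. Then $\Omega M$ contains
\[
w=(fx)e-xe'\qquad\text{and}\qquad gw=(fgx)e-(gx)e'.
\]
Since $e\notin\m F$, there is a linear map $\varphi\colon F\to A$ with $\varphi(e)=1$. Put $c=\varphi(e')$. The elements $\varphi(w)=fx-cx$ and $\varphi(gw)=fgx-cgx$ are linearly independent in $\m/\m^2$. As $\Omega M\subseteq\m F$, we have $\varphi(\m\Omega M)\subseteq\m^2$. Hence $w$ and $gw$ are linearly independent in $\Omega M/\m\Omega M$.

(2) Take $u,gu\in M$ independent modulo $\m M$, and $v\in N\ssm\m N$ with $gv\in N$. The element $u\otimes gv-gu\otimes v$ vanishes after tensoring with $K$, so it is torsion. Its image in $M/\m M\otimes_{A/\m}N/\m N$ is non-zero, because the images of $u$ and $gu$ are independent and the image of $v$ is non-zero.
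\end{proof}

For the rest of the section, $R$ is the Hibi ring of $L$, presented as in Fact~\ref{fact:hibi}, and $\m$ is the ideal generated by the $x_I$.

\begin{lem}\label{lem:start}
If $M$ is a non-free rank-1 reflexive $R$-module, then $T_p^{-1}$ is a ratio of $M_\m$ for some $p\in P$.
\end{lem}

\begin{proof}
Inverting the $x_I$ gives a Laurent polynomial ring. By Fact~\ref{fact:cl}, the group $\Cl(R)$ is thus generated by the minimal primes of the ideals $(x_I)$, and these primes are monomial. So we may assume that $M$ is a fractional ideal generated by Laurent monomials. Then $R:M$ is also generated by Laurent monomials, and $M=R:(R:M)$.

As $M$ is not free, it has two distinct minimal monomial generators $T^a$ and $T^b$. They cannot differ only in the exponent of $T_0$, since $T_0\in R$. After interchanging them if necessary, we have $a_p>b_p$ for some $p\in P$. Choose $p$ maximal with this property. We claim that $T_p^{-1}T^a\in M$, which proves the lemma because $T^a\notin\m M_\m$.

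Let $T^c\in R:M$. Then $\alpha=a+c$ and $\beta=b+c$ satisfy~\eqref{eq:hibi}, and we must check that $\alpha$ still does when $\alpha_p$ is lowered by 1. Only the lower bounds on $\alpha_p$ are at issue. They hold because
\[
\alpha_p-1\geq\beta_p\geq0,\qquad\text{and}\qquad\alpha_p-1\geq\beta_p\geq\beta_q\geq\alpha_q\quad\text{for }q>p,
\]
where the last inequality comes from the maximality of $p$.
\end{proof}

\begin{thm}\label{thm:hibi}
The Hibi ring of a vertically indecomposable finite distributive lattice has property {\rm(T)}.
\end{thm}

\begin{proof}
If $|P|\leq1$, then $R$ is a polynomial ring, so assume $|P|\geq2$. Let $\Gamma$ be the graph on $P$ whose edges are the incomparable pairs.

The graph $\Gamma$ is connected. To see this, let $Q$ be a component containing a minimal element of $P$. Any $p\notin Q$ is comparable with every element of $Q$, and it cannot lie between two incomparable elements. So $p$ is above all of $Q$ or below all of $Q$, and the latter is impossible by the choice of $Q$. Thus $Q$ is a non-empty down-set that is comparable with every down-set. The hypothesis gives $Q=P$.

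If $\{p,q\}$ is an edge of $\Gamma$, then $T_p^{-1},T_q^{-1}$ span a square over $R_\m$. Indeed, let $J$ be the down-set generated by $p$ and $q$, and take $x=x_J$. The four required elements are $x_J$, $x_{J\ssm\{p\}}$, $x_{J\ssm\{q\}}$, and $x_{J\ssm\{p,q\}}$. They are independent modulo $\m^2$ because $R$ is defined by quadrics.

Now let $M$ and $N$ be non-free and reflexive of rank 1. By Lemma~\ref{lem:start}, they have ratios $T_p^{-1}$ and $T_q^{-1}$, respectively, after localization at $\m$. Choose a walk in $\Gamma$ from $p$ to $q$ of length $r\geq1$; if $p=q$, go to a neighbor and back. Applying Lemma~\ref{lem:ratio}(1) along each edge, we find that $T_q^{-1}$ is a strong ratio of $\Omega^rM_\m$. By Lemma~\ref{lem:ratio}(2), the middle term of the exact sequence
\[
0\to\Tor_r^R(M,N)_\m\to\Omega^rM_\m\otimes_{R_\m}N_\m\to F\otimes_{R_\m}N_\m
\]
has non-zero torsion, where $F$ is the minimal free cover of $\Omega^{r-1}M_\m$. The last term is torsion-free, so $\Tor_r^R(M,N)\neq0$.
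\end{proof}

\section{One-Sided Ladders}\label{sec:one}

Here we reduce minors of any size to 2-minors by inverting $x_{11}$. Property (T) is well suited to this.

\begin{lem}\label{lem:transfer}
Let $A$ be a normal domain.
\begin{enumerate}
\item If $A$ has property {\rm(T)}, then so do $A[X]$ and $A[X,X^{-1}]$.
\item If $x\in A$ is prime and $A_x$ has property {\rm(T)}, then so does $A$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), every rank-1 reflexive module is extended from $A$ by Fact~\ref{fact:cl}, and vanishing of Tor descends by faithful flatness. In (2), vanishing of Tor localizes, and a rank-1 reflexive $A$-module that becomes free over $A_x$ is free by Fact~\ref{fact:cl}.
\end{proof}

Call a ladder a \textbf{Young diagram} if it contains $(1,1)$. It then contains the northwest $i\times j$ submatrix for each of its entries $(i,j)$, and $I_t(Y)$ is generated by the $t$-minors of these submatrices.

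The next lemma is known; see~\cite[Section~4]{Co} and~\cite[Section~3]{SSS3}. We derive it from the following theorem of Fulton.

\begin{fact}[{\cite[Proposition~3.3 and Lemma~3.10]{Fu}}]\label{fact:fulton}
For a permutation $w$ of $\{1,\dots,d\}$, set
\[
D(w)=\{(i,j)\mid w(i)>j,\ w^{-1}(j)>i\},\qquad r_w(i,j)=|\{p\leq i\mid w(p)\leq j\}|.
\]
As $(i,j)$ ranges over $D(w)$, the minors of size $r_w(i,j)+1$ of the northwest $i\times j$ submatrices of a generic $d\times d$ matrix over $\sfk$ generate a prime ideal.
\end{fact}

\begin{lem}\label{lem:pivot}
Let $Y$ be a Young diagram containing a $t$-minor, where $t\geq3$. Let $B$ be the union of its first row and first column, and regard $Z=Y\ssm B$ as a Young diagram. Then $R_t(Y)_{x_{11}}\cong R_{t-1}(Z)[B][X_{11}^{-1}]$, and $x_{11}$ is a prime element of $R_t(Y)$.
\end{lem}

\begin{proof}
Over $\sfk[Y][X_{11}^{-1}]$, clear the first row and column using the pivot $X_{11}$. This replaces each $X_{ij}\in Z$ by $X_{ij}-X_{i1}X_{1j}/X_{11}$, which is a change of variables over $\sfk[B][X_{11}^{-1}]$. The ideal of $t$-minors of each northwest submatrix becomes the ideal of $(t-1)$-minors of its new entries in $Z$. This gives the isomorphism.

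For the second claim, let $\mu$ be the shape left after deleting the first $t-1$ rows and columns of $Y$, with row lengths $\mu_1\geq\mu_2\geq\cdots$, padded with zeros. Let $v(i)$ be the least integer greater than $\mu_i$ that is not among $v(1),\dots,v(i-1)$. This defines a permutation $v$ of a large initial segment of the positive integers, with $D(v)=\mu$ and $r_v=0$ on $\mu$. Since $t\geq3$, we can form the block diagonal permutation $w$ whose blocks are the transposition of $1$ and $2$, the identity of size $t-3$, and $v$. Then
\[
D(w)=\{(1,1)\}\cup\{(i,j)\in Y\mid i,j\geq t\},
\]
and $r_w$ equals $0$ at $(1,1)$ and $t-1$ on the rest of $D(w)$. So the prime ideal of Fact~\ref{fact:fulton} is the extension of $(X_{11})+I_t(Y)$ to a larger polynomial ring. Hence $(X_{11})+I_t(Y)$ is prime. Finally, $x_{11}\neq0$ for degree reasons.
\end{proof}

\begin{prop}\label{prop:young}
If $Y$ is a Young diagram and $t\geq1$, then $R_t(Y)$ has property {\rm(T)}.
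\end{prop}

\begin{proof}
We may assume that $t\geq2$ and that $Y$ contains a $t$-minor, as otherwise $R_t(Y)$ is a field or a polynomial ring. By Lemmas~\ref{lem:transfer} and~\ref{lem:pivot} and induction on $t$, we may assume that $t=2$.

The variables $X_{1j}$ with $X_{2j}\notin Y$, and the variables $X_{i1}$ with $X_{i2}\notin Y$, occur in no 2-minor. By Lemma~\ref{lem:transfer}(1) we may discard them, so that $(2,n),(m,2)\in Y$. Now an entry $(1,b)$ with $b<n$ is incomparable with $(2,n)$, an entry $(a,1)$ with $a<m$ is incomparable with $(m,2)$, and an entry $(a,b)$ with $a,b>1$ is incomparable with $(1,1)$. Thus $Y$ is vertically indecomposable, and Fact~\ref{fact:lattice} and Theorem~\ref{thm:hibi} apply.
\end{proof}

\begin{thm}[One-Sided Ladder Theorem]\label{thm:one}
If $Y$ is a one-sided ladder and $t\geq1$, then $R=R_t(Y)$ has property {\rm(T)}, and $\s_0(R)=\{[R],[\omega_R]\}$.
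\end{thm}

\begin{proof}
After a half-turn of the matrix, if needed, $Y$ has no lower inside corners. Let $(i,1)$ be the top entry of its first column. Suppose that $i>1$, and let $(i-1,j)$ be the leftmost entry of row $i-1$, so $j>1$. Rows $i-1$ and $i$ share a column by path-connectedness, so row $i$ contains $(i,1),\dots,(i,j)$. Then $(i,j)$ is a lower inside corner, a contradiction. Hence $Y$ is a Young diagram. Apply Proposition~\ref{prop:young} and Lemma~\ref{lem:sdm}.
\end{proof}

\section{Size-2 Minors of Two-Sided Ladders}\label{sec:two}

It remains to translate the hypothesis on corners into the hypothesis of Theorem~\ref{thm:hibi}.

\begin{thm}[Two-Sided Ladder Theorem]\label{thm:two}
If $Y$ is a 2-connected ladder without coincidental corners, then $R=R_2(Y)$ has property {\rm(T)}, and $\s_0(R)=\{[R],[\omega_R]\}$.
\end{thm}

\begin{proof}
By Fact~\ref{fact:lattice}, Theorem~\ref{thm:hibi}, and Lemma~\ref{lem:sdm}, it suffices to show that $Y$ is vertically indecomposable. Suppose that $y=(a,b)$ is comparable with all of $Y$ and is neither least nor greatest. Consider the subladders
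\[
Y^-=\{z\in Y\mid z\preceq y\}\qquad\text{and}\qquad Y^+=\{z\in Y\mid z\succeq y\}.
\]
Two incomparable entries lie on the same side of $y$, so each 2-minor of $Y$ lies in $Y^-$ or in $Y^+$.

If $y$ occurred in no 2-minor of $Y^-$, then the partition of $Y$ into the subladders $Y^-\ssm\{y\}$ and $Y^+$ would contradict 2-connectedness. So $y$ occurs in such a minor, necessarily as its bottom left entry. The rectangle spanned by this minor lies in $Y$, whence $(a-1,b),(a,b+1)\in Y$. Symmetrically, $(a+1,b),(a,b-1)\in Y$. The positions $(a-1,b-1)$ and $(a+1,b+1)$ are incomparable with $y$, so they are not in $Y$. Therefore $y$ is a coincidental corner, a contradiction.
\end{proof}

We close by showing where the argument stops at a coincidental corner.

\begin{ex}
Consider the ladder $U$ from the introduction and the height-1 primes $M=(x_{12},x_{13})$ and $N=(x_{51},x_{52})$ of $R=R_2(U)$. Set
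\[
f=x_{13}/x_{12},\qquad g=x_{22}/x_{32},\qquad h=x_{52}/x_{51}.
\]
Then $f$ is a ratio of $M_\m$ and $h$ is a ratio of $N_\m$. The block $x_{32},x_{33},x_{22},x_{23}$ shows that $f,g$ span a square, and the block $x_{31},x_{21},x_{32},x_{22}$ does the same for $g,h$. As in the proof of Theorem~\ref{thm:hibi}, we get $\Tor_2^R(M,N)\neq0$.

Deleting $X_{21}$ turns $U$ into $V$. This destroys the second block and disconnects the graph $\Gamma$. Over $R_2(V)$, the ideals $(x_{12},x_{13})$ and $(x_{51},x_{52})\cong(x_{31},x_{32})$ are exactly the two non-trivial semidualizing modules found in~\cite{SSS2}.
\end{ex}

\end{document}
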